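\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem*{thmS}{Shevchuk's theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{B_\pi}
\newcommand{\BX}{B_\pi^X}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sinc}{sinc}
\renewcommand{\Im}{\operatorname{Im}}

\title{Bandlimited functions of arbitrary smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The density theorems of Lyubarskii and Ortega-Cerd\`a for bandlimited Lipschitz
functions are extended to general translation invariant seminorms of uniform
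type. These include bounded derivatives of any order, $BMO$, and all classes
defined by a modulus of smoothness. We describe the sampling sets of every such
space, and we determine exactly the spaces in which separation and density
describe the interpolating sets. The Zygmund class is not one of them. For every
modulus of smoothness we find the geometric condition that replaces separation.
\end{abstract}

\maketitle

\section{Introduction}

A signal with spectrum in $[-\pi,\pi]$ is an entire function. One would like to
know on which sets its values determine it stably, and on which sets they can be
prescribed at will. The answer depends on how the signal is measured. Let
$B_\sigma$ be the Bernstein space of bounded functions with spectrum in
$[-\sigma,\sigma]$. Beurling \cite{B89} solved both problems for $\B$ in terms of
the densities
\[
D^-(\La)=\lim_{R\to\infty}\inf_{x}\frac{\#(\La\cap(x,x+R))}{R},\qquad
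D^+(\La)=\lim_{R\to\infty}\sup_{x}\frac{\#(\La\cap(x,x+R))}{R}.
\]
A set is interpolating exactly when it is \emph{separated} (the distances between
its points are bounded below) and $D^+<1$. It is sampling exactly when it has a
separated subset with $D^->1$.

Filtering takes bounded signals to unbounded ones, so larger spaces are needed.
Thakur \cite{T11} considered bandlimited functions in $BMO$. Lyubarskii and
Ortega-Cerd\`a \cite[Theorems 1 and 2]{LO14} considered bandlimited Lipschitz
functions, and proved that Beurling's theorems hold for them with unions of
\emph{two} separated sequences in place of separated ones. Our purpose is to find
the range of validity of this result. We work with the following spaces, where
$\Delta_t^k$ is the $k$-th difference with step $t$ and
$\|h\|_{(p)}=\max_{j\le p}\|h^{(j)}\|_\infty$.

\begin{definition}
Let $\|\cdot\|_X:C(\R)\to[0,\infty]$ be a seminorm, and let $X$ be the space where
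it is finite. We call $X$ \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] The seminorm is invariant under translations and complex conjugation,
and is lower semicontinuous under locally uniform convergence.
\item[(A2)] For some integers $k,N\ge0$ it vanishes on the polynomials of degree
less than $k$, and
\[
\sup_{0<t\le1}\|\Delta_t^kg\|_\infty\lesssim\|g\|_X\quad(g\in X),\qquad
\|h\|_X\lesssim\|h\|_{(N)}\quad(h\in C_b^\infty).
\]
\item[(A3)] $\chi g\in X$ whenever $g\in X$ and $\chi\in C_c^\infty$.
\end{itemize}
\end{definition}

Functions in $X$ grow at most polynomially, and we put
\[
\BX=\{F\in X:\ \supp\hat F\subset[-\pi,\pi]\}.
\]
For an arbitrary set $\La\subset\R$ the space of data is $X(\La)=X|_\La$, with the
seminorm $\|a\|_{X(\La)}=\inf\{\|g\|_X: g|_\La=a\}$.

\begin{definition}
The set $\La$ is \emph{sampling} for $\BX$ if
$\|F\|_X\lesssim\|F|_\La\|_{X(\La)}$ for $F\in\BX$. It is \emph{interpolating}
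for $\BX$ if $\BX|_\La=X(\La)$.
\end{definition}

Two integers attached to $X$ govern the answer. The first reflects small scales
and the second large scales.
\begin{itemize}
\item $m$ is the least $j\ge1$ such that $g^{(j)}\notin L^\infty_{\rm loc}$ for
some $g\in X$.
\item $n$ is the least $j\ge1$ such that $\|F^{(j)}\|_\infty\lesssim\|F\|_X$ for
$F\in\B$.
\end{itemize}
We shall see that $m\le N+1$ and $n\le\max(k,1)$. Recall that a set is
\emph{relatively dense} if it meets all intervals of some fixed length.

\begin{theorem}\label{thm:inter}
Let $X$ be admissible.
\begin{itemize}
\item[(a)] If $\La$ is a union of $m$ separated sequences and $D^+(\La)<1$, then
$\La$ is interpolating for $\BX$.
\item[(b)] If $\La$ is interpolating for $\BX$, then $D^+(\La)<1$ and $\La$ is a
union of $\max(m,n)$ separated sequences. If $\La$ is also relatively dense, then
$m$ sequences suffice.
\item[(c)] If $n>m$, some interpolating set is not a union of $n-1$ separated
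sequences.
\end{itemize}
Thus the conditions in {\rm(a)} characterize the interpolating sets if and only if
$n\le m$.
\end{theorem}

\begin{theorem}\label{thm:sampl}
Let $X$ be admissible. A set $\La\subset\R$ is sampling for $\BX$ if and only if
it contains a union $\Sigma$ of $m$ separated sequences with $D^-(\Sigma)>1$.
\end{theorem}

For the supremum norm $m=n=1$, and these are Beurling's theorems. For the Lipschitz
seminorm $m=2$ and $n=1$, and they are the theorems of \cite{LO14}. Next take
\[
\|g\|_X=\|g\|_{BMO}+\sup_{|x-y|\le1}|g(x)-g(y)|.
\]
This space contains all bounded continuous functions, and it is admissible with
$k=m=n=1$. Bandlimited functions in $BMO$ are Lipschitz \cite{T11}, so $\BX$
consists of all of them. Hence Beurling's two conditions hold unchanged for the
space that motivated \cite{LO14}. If $\La=\{\la_j\}$ is increasing, separated and
relatively dense, the data here are the sequences $j\mapsto a(\la_j)$ of bounded
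mean oscillation on $\Z$, as one sees from the piecewise linear extension.

Our main examples are given by moduli of smoothness. Let $k\ge1$, and let
$\omega\not\equiv0$ be a \emph{$k$-majorant}: a continuous nondecreasing function
on $[0,\infty)$ such that $\omega(0)=0$ and $\omega(t)/t^k$ is nonincreasing. The
space $H_k^\omega$ is defined by the seminorm
$\sup_{t>0}\|\Delta_t^kg\|_\infty/\omega(t)$. For these spaces we describe the
interpolating sets whether or not $n\le m$. Given $T=\{x_0<\dots<x_k\}$, put
$L=x_k-x_0$, $x_{-1}=x_0-L$, $x_{k+1}=x_k+L$,
$d_{pq}=\min(x_{q+1}-x_p,\,x_q-x_{p-1})$, and define, after Shevchuk,
\begin{equation}\label{M}
M_\omega(T)=\max_{0\le p<q\le k}
\frac{\int_{x_q-x_p}^{d_{pq}}t^{p-q-1}\omega(t)\,dt}
{\prod_{i=0}^{p-1}(x_q-x_i)\prod_{i=q+1}^{k}(x_i-x_p)}.
\end{equation}

\begin{theorem}\label{thm:moduli}
The space $X=H_k^\omega$ is admissible.
\begin{itemize}
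\item[(a)] If $\omega(t)=O(t^k)$ as $t\to0$, then $m=k+1$. Otherwise $m$ is the
least integer $j\ge1$ with $\int_0^1\omega(t)t^{-j-1}dt=\infty$.
\item[(b)] Let $\tilde\omega(t)=\min(\omega(t),\omega(1)t^k)$. A set $\La$ is
interpolating for $\BX$ if and only if it is a union of $k+1$ separated sequences,
$D^+(\La)<1$, and
\begin{equation}\label{balance}
M_\omega(T)\lesssim M_{\tilde\omega}(T),\qquad T\subset\La,\quad \#T=k+1.
\end{equation}
\end{itemize}
\end{theorem}

For $\omega(t)=t^k$ the space $\BX$ is $\{F:F^{(k)}\in\B\}$, the data are the
functions with bounded divided differences of order $k$, and $m=k+1$. For the
H\"older classes, $\omega(t)=t^s$ with $k-1<s<k$, we have $m=k$. In both cases
$n\le m$. In the Zygmund classes something new occurs.

\begin{cor}\label{cor:zyg}
Let $X=H_k^\omega$ with $k\ge2$ and $\omega(t)=t^{k-1}$, so that $m=k-1$. Then
$\La$ is interpolating for $\BX$ if and only if $D^+(\La)<1$ and there is $A>0$
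such that any consecutive points $x_0<\dots<x_k$ of $\La$ satisfy
\[
\min(x_{k-1}-x_0,\ x_k-x_1)\ge(2+x_k-x_0)^{-A}.
\]
\end{cor}

For example, if $k=2$ then $\{j^2,\,j^2+1/j\}_{j\ge1}$ is interpolating and
$\{j^2,\,j^2+2^{-j}\}_{j\ge1}$ is not.

\medskip
\noindent{\bf Remark.} One case is left without a geometric criterion:
interpolation on sets that are not relatively dense, in spaces with $n>m$ that are
not of the form $H_k^\omega$. Corollary~\ref{cor:general} reduces it to an extension
problem in which the bandwidth plays no role.
\medskip

The closest earlier work is \cite{LO14}. Functions with a derivative in the
Paley--Wiener space are studied in \cite{LM05}, and clustered or multiple nodes in
Paley--Wiener spaces in \cite{G11,GRS20}. We rely on the splitting into low and high
frequencies, which is used in \cite{LO14} to study traces. The weak limits, the use
of Jensen's formula and the canonical products go back to \cite{B89}; see also
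\cite{OU16}. The strict inequality $D^+<1$ is obtained with the device from Garsia's
proof of the maximal ergodic theorem \cite{G65}. Theorem~\ref{thm:moduli} uses
Shevchuk's description of the traces of $H_k^\omega$.

Section~\ref{sect:sampling} contains the basic facts on admissible spaces and the
proof of Theorem~\ref{thm:sampl}. Part (b) of Theorem~\ref{thm:inter} is proved in
Section~\ref{sect:nec}, and parts (a) and (c) in Section~\ref{sect:suf}.
Section~\ref{sect:traces} deals with the spaces $H_k^\omega$.

The notation $a\lesssim b$ means $a\le Cb$ with $C$ independent of the quantities
that vary, and $a\simeq b$ means $a\lesssim b\lesssim a$. The space $C_b^\infty$
consists of the functions with bounded derivatives of all orders $j\ge0$. We write
$g[T]$ for the divided difference of $g$ on a finite set $T$. If $\#T=p+1$, then
$p!\,|g[T]|$ is at most the essential supremum of $|g^{(p)}|$ on any interval
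containing $T$. A \emph{divisor} $\nu$ is a locally finite sum of unit point masses
on $\R$, and $\nu-x$ is its translate by $-x$. A function \emph{vanishes on} $\nu$
if it has a zero of order at least $\nu(\{t\})$ at every $t$. Discrete sets are
regarded as divisors, and the densities of divisors count multiplicities.

\section{Sampling sequences}\label{sect:sampling}

The plan is to remove the low frequencies, which are bandlimited already, and to
treat the remainder as a bounded function with $m-1$ bounded derivatives.
Throughout, $X$ is admissible.

\begin{claim}\label{cl:whitney}
For $g\in X$ and $x\in\R$ there is a polynomial $P_x$ of degree less than $k$ such
that $|g(y)-P_x(y)|\lesssim\|g\|_X(1+|y-x|)^k$ for $y\in\R$.
\end{claim}

\begin{proof}
For $k=0$ take $P_x=0$. Let $k\ge1$ and $\|g\|_X\le1$. By (A2),
$\|\Delta_t^kg\|_\infty\lesssim(1+t)^k$. Whitney's inequality \cite{DL93} gives
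polynomials $Q_j$ of degree less than $k$ with $|g-Q_j|\lesssim2^{jk}$ on
$I_j=[x-2^j,x+2^j]$, $j\ge0$. For $j<l$ it follows that
$|Q_{j+1}-Q_j|\lesssim2^{jk}2^{(l-j)(k-1)}$ on $I_l$. Summing, we get
$|g-Q_0|\lesssim2^{lk}$ on $I_l$.
\end{proof}

Put $\|g\|_*=\|g\|_X+\max_{[-1,1]}|g|$. By the claim,
$|g(y)|\lesssim\|g\|_*(1+|y|)^k$. Together with (A1), this shows that
$(X,\|\cdot\|_*)$ is a Banach space and that $\BX$ is closed in it. The closed
graph theorem gives, for $\chi\in C_c^\infty$ and bounded intervals $I$,
\begin{equation}\label{graph}
\|\chi g\|_X\le C_\chi\|g\|_*,\qquad
\|g^{(j)}\|_{L^\infty(I)}\le C_I\|g\|_*\quad(j<m).
\end{equation}
Approximating a convolution by finite sums of translates, we also get from (A1)
\begin{equation}\label{conv}
\|g*\psi\|_X\le\|\psi\|_{L^1}\|g\|_X
\end{equation}
for Schwartz functions $\psi$. Mollification shows that $C_c^N\subset X$, so
$m\le N+1$.

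Fix a real Schwartz function $\phi$ with $\hat\phi=1$ on $[-1,1]$ and
$\supp\hat\phi\subset[-2,2]$. Let $\phi_R=R^{-1}\phi(\cdot/R)$.

\begin{lemma}\label{lem:split}
If $g\in X$, then $g*\phi\in\BX$ and
\[
\|g*\phi\|_X+\|g-g*\phi\|_{(m-1)}\lesssim\|g\|_X.
\]
Moreover $\|F^{(j)}\|_\infty\lesssim\|F\|_X$ for $F\in\BX$ and each $j\ge k$, and
$\|F\|_X\lesssim\|F\|_\infty$ for $F\in\B$.
\end{lemma}

\begin{proof}
Convolution with $\phi$ fixes polynomials. Hence the value of $h=g-g*\phi$ at $x$
does not change if $g$ is replaced by $g-P_x$, and $\|h\|_\infty\lesssim\|g\|_X$.
Now use \eqref{conv}, and apply \eqref{graph} to all translates of $h$. If $F\in\BX$
and $j\ge k$, then $F^{(j)}(x)=((F-P_x)*\phi_{1/4}^{(j)})(x)$, which gives the
second assertion. The third follows from (A2) and Bernstein's inequality.
\end{proof}

In particular $n\le\max(k,1)$. The next lemma says that $X$ does not detect
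derivatives of order $m$ or more at a point.

\begin{lemma}\label{lem:synth}
Let $h\in C^\infty(\R)$ have a zero of order at least $m$ at $x_0$. For each open
interval $U\ni x_0$ and each $\eps>0$ there is $g\in C_c^\infty(U)$ such that $g=h$
near $x_0$ and $\|g\|_X<\eps$.
\end{lemma}

\begin{proof}
We may assume that $x_0=0$ and $h\in C_c^\infty(U)$. If the assertion fails, $h$ is
at a positive distance from $C_c^\infty(U\setminus\{0\})$. The Hahn--Banach theorem
then gives a linear functional $\ell$ on $C_c^\infty(U)$ that vanishes on this
subspace and satisfies $|\ell(g)|\le\|g\|_X$ and $\ell(h)\ne0$. By (A2), $\ell$ is a
distribution supported at $0$. So $\ell(g)=(Q(d/dx)g)(0)$ for a polynomial $Q$, and
$\deg Q\ge m$ because $\ell(h)\neq0$.

Fix $\chi\in C_c^\infty(U)$ equal to $1$ near $0$. For smooth $g\in X$,
\[
|(Q(d/dx)g)(x)|\le\|\chi\,g(\cdot+x)\|_X\lesssim\|g\|_X+\max_{[x-1,x+1]}|g|.
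\]
By mollification, $Q(d/dx)g\in L^\infty_{\rm loc}$ for every $g\in X$. Solving this
differential equation for $g$, we find that $g^{(m)}\in L^\infty_{\rm loc}$. This
contradicts the definition of $m$.
\end{proof}

We use Jensen's formula in the following form. If an entire function $G\not\equiv0$
vanishes on $\nu$ and $|G(z)|\lesssim(1+|z|)^ae^{\sigma|\Im z|}$ with $a\in\R$, then
\begin{equation}\label{jensen}
\int_1^r\frac{\nu([-t,t])}{t}\,dt\le\frac{2\sigma}{\pi}r+a\log r+C,\qquad r\ge1.
\end{equation}

\begin{lemma}\label{lem:sampl}
Let $\Sigma$ be a union of $m$ separated sequences with $D^-(\Sigma)>1$. If $H$ has
polynomial growth and spectrum in $[-\pi,\pi]$, and $H=h$ on $\Sigma$ with $h$
continuous, then $\|H\|_\infty\lesssim\|h\|_{(m-1)}$.
\end{lemma}

\begin{proof}
Fix $\sigma$ with $\pi<\sigma<\pi D^-(\Sigma)$. We first prove the estimate for
$H\in B_\sigma$. If it fails, there are $H_i\in B_\sigma$ and $x_i\in\R$ with
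$\|H_i\|_\infty=1$, $|H_i(0)|\ge1/2$, and $H_i=h_i$ on $\Sigma-x_i$, where
$\|h_i\|_{(m-1)}\to0$. Along a subsequence, $H_i$ tends locally uniformly to some
nonzero $H\in B_\sigma$, and $\Sigma-x_i$ tends vaguely to a divisor $\nu$ with
$D^-(\nu)\ge D^-(\Sigma)$. An atom of $\nu$ of mass $p$ is the limit of $p\le m$
points of $\Sigma-x_i$. All divided differences of $H_i$ on these points tend to
zero. So $H$ vanishes on $\nu$, contrary to \eqref{jensen}.

In general, take a bandlimited Schwartz function $\psi$ with $\psi(0)=1$, apply the
estimate to $H(x)\psi(\eps x)$ and $h(x)\psi(\eps x)$, and let $\eps\to0$.
\end{proof}

Two further lemmas provide test functions. They will serve again in
Section~\ref{sect:nec}.

\begin{lemma}\label{lem:zeros}
Let $\nu_i$ be divisors with $D^-(\nu_i)\le1$. After passing to a subsequence, there
are real $x_i$ with $|x_i|\to\infty$, and entire functions $f_i$ tending locally
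uniformly to a nonconstant $f\in\B$, with the following property. In any given
bounded interval, $f_i$ vanishes on $\nu_i-x_i$ for all large $i$.
\end{lemma}

\begin{proof}
Fix $i$. Put $\delta=1/i$, $Z=(1+2\delta)^{-1}\Z$ and
$\psi(z)=\sinc((1+2\delta)z)\sinc(\delta z)$, where $\sinc z=\sin\pi z/(\pi z)$.
Choose $R$ so that
\[
\sum_{t\in Z,\ |x-t|\ge R}|\psi(x-t)|<1,\qquad x\in\R.
\]
Since $D^-(\nu_i)\le1$, there are arbitrarily long open intervals $I\not\ni0$ with
$\nu_i(I)\le(1+\delta)|I|$. Let $Z'$ consist of the points of $Z\cap I$ at distance
at least $R+i$ from the ends of $I$. If $I$ is long enough, then $\#Z'>\nu_i(I)$. So
some function $S=\sum_{t\in Z'}c_t\psi(\cdot-t)$ with $\max|c_t|=1$ vanishes on the
part of $\nu_i$ in $I$. As $S(t)=c_t$ on $Z'$, the maximum of $|S|$ on $\R$ is
attained at a point $x_i$ at distance less than $R$ from $Z'$. Thus
$[x_i-i,x_i+i]\subset I$ and $|x_i|\ge i$.

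The function $f_i=S(\cdot+x_i)/S(x_i)$ belongs to $B_{\pi(1+3/i)}$, and
$\|f_i\|_\infty=f_i(0)=1$. A subsequence converges to some $f\in\B$ with $f(0)=1$. If
$f\equiv1$, then each bounded interval is eventually free of $\nu_i-x_i$, and we
replace $f$ and all $f_i$ by $\cos\pi z$.
\end{proof}

\begin{lemma}\label{lem:local}
For each nonconstant $f\in\B$ there is $c>0$ with the following property. For every
$\eta>0$ there are a Schwartz function $F\in\B$ and $u\in C_c^\infty$ such that
\[
\|F^{(k)}\|_\infty\ge c,\qquad\|F-fu\|_{(N)}<\eta.
\]
\end{lemma}

\begin{proof}
Take a Schwartz function $\psi\in\B$ with $\psi(0)=1$. For $0<\eps<1$ let
$F_\eps(x)=f((1-\eps)x)\psi(\eps x)$. This is a Schwartz function in $\B$. By
Bernstein's inequality, $f((1-\eps)x)-f(x)$ and its first $N$ derivatives are
$O(s)$, where $s=\eps(1+|x|)$. Therefore
\[
\Bigl|\frac{d^j}{dx^j}\bigl(F_\eps(x)-f(x)\psi(\eps x)\bigr)\Bigr|
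\lesssim\frac{s}{(1+s)^2},\qquad j\le N.
\]
The sum of the right-hand side over $\eps=2^{-l}$ is bounded uniformly in $x$. So
the averages
\[
F=\frac1q\sum_{l=1}^qF_{2^{-l}},\qquad u_0(x)=\frac1q\sum_{l=1}^q\psi(2^{-l}x)
\]
satisfy $\|F-fu_0\|_{(N)}\lesssim1/q$. Also $F\to f$ locally uniformly in $\C$ as
$q\to\infty$. Take $c=\|f^{(k)}\|_\infty/2>0$ and $q$ large, and approximate $u_0$ by
a test function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampl}]
\emph{Sufficiency.} Let $F\in\BX$, and let $g\in X$ agree with $F$ on $\La$. Then
$F-g*\phi=g-g*\phi$ on $\Sigma$. Lemmas~\ref{lem:split} and~\ref{lem:sampl} give
$\|F-g*\phi\|_\infty\lesssim\|g\|_X$, and then $\|F\|_X\lesssim\|g\|_X$.

\emph{Necessity.} Suppose that $\La$ has no subset $\Sigma$ as in the theorem. Select
a maximal $1/i$-separated subset of $\La$, then one of the remaining set, and so on,
$m$ times. The union $\Sigma_i$ of these subsets has $D^-(\Sigma_i)\le1$. Each point
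of $\La\setminus\Sigma_i$ lies within $1/i$ of $m$ distinct points of $\Sigma_i$.
Apply Lemma~\ref{lem:zeros} to the sets $\Sigma_i$, and then Lemma~\ref{lem:local}
with an arbitrary $\eta>0$.

Let $z_1,\dots,z_s$ be the zeros of $f$ of order at least $m$ in $\supp u$. Surround
them by disjoint open intervals $U_l$ containing no other zeros of $f$.
Lemma~\ref{lem:synth} gives $g_l\in C_c^\infty(U_l)$, equal to $fu$ near $z_l$, with
$\sum\|g_l\|_X<\eta$. Then $v=u-\sum g_l/f$ is a test function, and its support
contains no zero of $f$ of order at least $m$.

For large $i$, all points of $\La-x_i$ in $\supp v$ belong to $\Sigma_i-x_i$.
Otherwise, along a subsequence, $m$ distinct zeros of $f_i$ would converge to one
point of $\supp v$, contrary to Hurwitz's theorem. Hence $f_iv=0$ on $\La-x_i$ for
large $i$, and
\begin{align*}
\|F(\cdot-x_i)|_\La\|_{X(\La)}&\le\|F-f_iv\|_X\\
&\le\|F-fu\|_X+\sum_l\|g_l\|_X+\|(f-f_i)v\|_X\lesssim\eta.
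\end{align*}
But $\|F(\cdot-x_i)\|_X\gtrsim c$ by Lemma~\ref{lem:split}. So $\La$ is not sampling.
\end{proof}

\section{Interpolation theorem. Necessity.}\label{sect:nec}

Let $\La$ be interpolating for $\BX$. By the open mapping theorem, every $g\in X$ has
an interpolant of norm $\lesssim\|g\|_*$. Applying this to $g-P_0$, with $P_0$ from
Claim~\ref{cl:whitney}, we obtain $F\in\BX$ with
\begin{equation}\label{control}
F=g\ \text{ on }\La,\qquad\|F\|_X\lesssim\|g\|_X.
\end{equation}
If $g$ is real, $F$ can be taken real.

\begin{claim}\label{cl:sep}
$\La$ is a union of $\max(m,n)$ separated sequences, and of $m$ separated sequences if
it is relatively dense.
\end{claim}

\begin{proof}
Let $p\ge m$, and suppose that $\La$ is not a union of $p$ separated sequences. Then
there are arbitrarily short intervals containing $p+1$ points of $\La$. Given $\eps>0$,
Lemma~\ref{lem:synth} provides a real $g\in C_c^\infty(-1,1)$ with $\|g\|_X<\eps$ and
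$g(t)=t^p$ near $0$. A suitable translate $g(\cdot-x)$ has divided difference $1$ on
$p+1$ points of $\La$. Its real interpolant $F$ satisfies
\begin{equation}\label{cluster}
\|F\|_X\lesssim\eps,\qquad\max_{[x-1,x+1]}|F^{(p)}|\ge1,\qquad
F=0\ \text{ on }\La\setminus(x-1,x+1).
\end{equation}
For $p\ge k$ and small $\eps$ this contradicts Lemma~\ref{lem:split}. In particular
$\La$ is locally finite, and we may assume that it is unbounded and that $p<k$.

If $\La$ is relatively dense, $F$ has $k$ zeros in $[x+1,x+R]$, with $R$ independent of
$\eps$. By Rolle's theorem each $F^{(j)}$, $j<k$, has a zero there. Integrating
$F^{(k)}=O(\eps)$, we get $F^{(p)}=O(\eps)$ on $[x-1,x+1]$, contrary to
\eqref{cluster}.

Finally let $\La$ be arbitrary and $p\ge n$. The functions $F_R=F-F*\phi_R$ are
bounded, as in Lemma~\ref{lem:split}, and $\|F_R\|_X\lesssim\eps$ uniformly in $R$. By
the definition of $n$ and Bernstein's inequality, $\|F_R^{(p)}\|_\infty\lesssim\eps$.
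A weak-$*$ limit of $F_R^{(p)}$ as $R\to\infty$ differs from $F^{(p)}$ by a
distribution with spectrum in $\{0\}$, that is, by a polynomial $P$. Thus
$\|F^{(p)}-P\|_\infty\lesssim\eps$. By Rolle's theorem $F^{(p)}$ has an unbounded set
of real zeros, so $P$ is a constant of size $O(\eps)$. This again contradicts
\eqref{cluster}.
\end{proof}

We turn to the density. Let $W$ be the closure of the set of translates of $\La$ in the
vague topology. By Claim~\ref{cl:sep}, $W$ is a compact translation invariant set of
divisors, whose masses on unit intervals are uniformly bounded. Write
$B_\pi^k=\{F:F^{(k)}\in\B\}$. Functions in $B_\pi^k$ are
$O((1+|z|)^ke^{\pi|\Im z|})$.

\begin{claim}\label{cl:limits}
There is a constant $K$ with the following property. If $\nu\in W$ has infinite mass
and $h\in C_b^\infty$, then there is $E\in B_\pi^k$ such that $E-h$ vanishes on $\nu$
and $\|E^{(k)}\|_\infty\le K\|h\|_{(N)}$.
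\end{claim}

\begin{proof}
Let $\La-x_i\to\nu$. By \eqref{control} and Lemma~\ref{lem:split}, there are
$E_i\in B_\pi^k$ with $E_i=h$ on $\La-x_i$ and
$\|E_i^{(k)}\|_\infty\le K\|h\|_{(N)}$. For large $i$, a fixed interval contains $k$
points of $\La-x_i$. Newton's interpolation formula at these points shows that the
$E_i$ are uniformly bounded on $[-1,1]$. Together with the bound on $E_i^{(k)}$, this
makes them a normal family in $\C$. Let $E$ be a limit. The divided differences of
$E_i-h$ on $\La-x_i$ are zero, so $E-h$ vanishes on $\nu$.
\end{proof}

\begin{claim}\label{cl:decay}
For each $\nu\in W$ there is an entire function $G\not\equiv0$ that vanishes on $\nu$
and satisfies $|G(z)|\lesssim(1+|z|)^{-1}e^{\pi|\Im z|}$.
\end{claim}

\begin{proof}
It is enough to show that the space $V$ of functions in $B_\pi^k$ vanishing on $\nu$
has infinite dimension. Indeed, some nonzero element of $V$ then has $k+1$ nonreal
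zeros, and we divide them out. The case of finite mass is clear, so let $\nu$ be
infinite.

Claim~\ref{cl:limits}, applied to a bump at one atom of $\nu$, gives a nonzero function
in $B_\pi^k$ that vanishes on the rest of $\nu$. By \eqref{jensen}, $D^-(\nu)\le1$.
Apply Lemma~\ref{lem:zeros} with all $\nu_i=\nu$, and Lemma~\ref{lem:local} with
$\eta=c/(4K)$. For large $i$, the function $f_iu$ vanishes on $\nu-x_i$ and
$\|F-f_iu\|_{(N)}<\eta$. By Claim~\ref{cl:limits} there is $E_i\in B_\pi^k$ such that
$\|E_i^{(k)}\|_\infty\le c/4$ and $F-E_i$ vanishes on $\nu-x_i$. So
$\Phi_i=(F-E_i)(\cdot-x_i)$ belongs to $V$. Since $F^{(k)}$ tends to zero at infinity
and $|x_j|\to\infty$, we have
\[
\liminf_{j\to\infty}\|\Phi_i^{(k)}-\Phi_j^{(k)}\|_\infty\ge c/2
\]
for each large $i$. The bounded sequence $\Phi_i^{(k)}$ thus has no uniformly
convergent subsequence, and $\dim V=\infty$.
\end{proof}

\begin{claim}
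$D^+(\La)<1$.
\end{claim}

\begin{proof}
Let $p_s(t)=s/(\pi(t^2+s^2))$ be the Poisson kernel. For $y\ge1$ the function
\[
J_y(\nu)=\int_1^y\bigl((p_s*\nu)(0)-1\bigr)ds
=\frac1{2\pi}\int\log\frac{t^2+y^2}{t^2+1}\,d\nu(t)-(y-1)
\]
is continuous on $W$. With $t_*=\max(1,|t|)$ we have
\[
\log\frac{t^2+y^2}{t^2+1}\le\log\Bigl(1+\frac{y^2}{t_*^2}\Bigr)
=\int_0^\infty\log^+\frac r{t_*}\ \frac{4y^2r\,dr}{(r^2+y^2)^2}.
\]
By Claim~\ref{cl:decay} and \eqref{jensen},
$\int\log^+(r/t_*)\,d\nu(t)\le2r-\log r+C_\nu$ for all $r>0$. Integration in $r$
yields $J_y(\nu)\le-\pi^{-1}\log y+C'_\nu$. By compactness there is $Y$ such that
$\min_{1\le y\le Y}J_y(\nu)<-2$ for all $\nu\in W$.

Put $\eps=1/Y$ and
\[
v_y(x)=\int_1^y\bigl((p_s*\La)(x)-1+\eps\bigr)ds,\qquad
w(x)=\min_{1\le y\le Y}v_y(x).
\]
Then $w$ is bounded and continuous, and $w\le-1$. Choose $\tau>0$ so that $|v_y|<1$
everywhere when $1\le y\le1+\tau$. Given $x$, we have $w(x)=v_y(x)$ for some
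$y>1+\tau$. Since $w\le v_{y-\tau}$ on $\R$ and $p_\tau*p_s=p_{s+\tau}$,
\[
(p_\tau*w)(x)\le(p_\tau*v_{y-\tau})(x)=w(x)-v_{1+\tau}(x).
\]
So $v_{1+\tau}\le w-p_\tau*w$ on $\R$. Integrate this over a long interval $I$. The
right-hand side gives $o(|I|)$, and the left-hand side gives
\[
\tau\bigl(\#(\La\cap I)-(1-\eps)|I|\bigr)+o(|I|),
\]
both uniformly in the position of $I$. Therefore $D^+(\La)\le1-\eps$.
\end{proof}

This proves part (b) of Theorem~\ref{thm:inter}.

\section{Interpolation theorem. Sufficiency.}\label{sect:suf}

We first interpolate bounded smooth data, using peak functions of Beurling's type.

\begin{claim}\label{cl:peak}
Let $D^+(\La)<1$. There are $L>0$ and functions $f_x\in\B$, $x\in\R$, such that
$f_x(x)=1$, $f_x=0$ on $\La\setminus(x-L,x+L)$, and
$|f_x(y)|\le C_A(1+|y-x|)^{-A}$ for all $A>0$ and $x,y\in\R$.
\end{claim}

\begin{proof}
Choose $L$ and a positive integer $q<L$ so that every half-open interval of length $L$
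contains at most $q$ points of $\La$. All estimates will depend only on $L$ and $q$, so
we may take $x=0$. The set $\La\setminus(-L,L)$ is covered by $q$ sequences
$\{L\gamma_j\}_{j\ne0}$, in each of which $\gamma_j$ has the sign of $j$ and
$|j|\le|\gamma_j|\le|j|+1$. For such a sequence the product
\[
\Pi(z)=\prod_{j\ge1}(1-z/\gamma_j)(1-z/\gamma_{-j})
\]
converges, and
\[
\Bigl|\frac{1-z/\gamma_j}{1-z/j}\Bigr|
=\Bigl|1+\frac{z(\gamma_j-j)}{\gamma_j(j-z)}\Bigr|
\le\exp\frac{|z|}{|j|\,|j-z|}.
\]
For $|\Im z|\ge1$ the sum of the exponents is $O(\log(2+|z|))$. Comparison with
$\sinc z$ gives $|\Pi(z)|\lesssim(2+|z|)^Ce^{\pi|\Im z|}$, with absolute constants.
This extends to all $z$, because $|\Pi(z)|$ increases with $|\Im z|$. Multiply the $q$
functions $\Pi(z/L)$ by each other and by a fixed Schwartz function in
$B_{\pi(1-q/L)}$ with value $1$ at the origin.
\end{proof}

\begin{lemma}\label{lem:interp}
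Let $\La$ be a union of $p$ separated sequences with $D^+(\La)<1$. Every continuous $h$
with $\|h\|_{(p-1)}<\infty$ agrees on $\La$ with a function in $\B$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ so small that closed intervals of length $p\delta$ contain at most $p$
points of $\La$, and that $|f_x|\ge1/2$ on $[x-p\delta,x+p\delta]$ for all $x$. The
latter is possible by Bernstein's inequality. Cut $\La$ into blocks at all gaps longer
than $\delta$. Each block $T$ has at most $p$ points. Pick $x_T\in T$ and put
\[
u_T(z)=f_{x_T}(z)\prod_{\la\in\La\setminus T,\ |\la-x_T|<L}(z-\la).
\]
The number of factors is bounded, and $u_T=0$ on $\La\setminus T$. On the convex hull of
$T$, the function $|u_T|$ is bounded below and each derivative of $u_T$ is bounded,
uniformly in $T$. So the divided differences of $h/u_T$ on subsets of $T$ are uniformly
bounded. By Newton's formula, the Lagrange polynomial $Q_T$ of $h/u_T$ on $T$ satisfies
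$|Q_T(y)|\lesssim(1+|y-x_T|)^{p-1}$. Hence
$|Q_T(y)u_T(y)|\lesssim(1+|y-x_T|)^{-2}$, and $\sum_TQ_Tu_T$ is the required function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inter}(a)]
Let $g\in X$. By Lemmas~\ref{lem:split} and~\ref{lem:interp}, some $H\in\B$ agrees with
$g-g*\phi$ on $\La$. Then $g*\phi+H\in\BX$ agrees with $g$ on $\La$.
\end{proof}

\begin{cor}\label{cor:general}
A set $\La$ is interpolating for $\BX$ if and only if $D^+(\La)<1$ and every element of
$X(\La)$ has a smooth extension $g\in X$ with $g^{(j)}$ bounded for each $j\ge k$.
\end{cor}

\begin{proof}
Necessity follows from part (b) and Lemma~\ref{lem:split}. Conversely, for such $g$ the
function $g-g*\phi$ and its derivatives of order at least $k$ are bounded, so it lies in
$C_b^\infty$. Since $D^+(\La)<1$, the set $\La$ is a finite union of separated
sequences, and Lemma~\ref{lem:interp} applies as before.
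\end{proof}

For part (c) we need to prescribe $n$ Taylor coefficients at a distant point at almost
no cost. Say that $x>0$ is \emph{$(l,\eta)$-good} if there is a linear map
$v\mapsto G_v$ from $\C^{2l}$ to $\B$ such that
\[
\bigl(G_v^{(j)}(0),G_v^{(j)}(x)\bigr)_{0\le j<l}=v,\qquad
\|G_v\|_X+\|G_v^{(l)}\|_\infty\le\eta|v|.
\]

\begin{claim}\label{cl:good}
Let $n\ge2$. For $0\le l\le n$ and $\eta>0$, the set of $(l,\eta)$-good points contains
arbitrarily long intervals.
\end{claim}

\begin{proof}
For $l=0$ every point is good. Assume the claim for some $l<n$, and let $\eps>0$ be
small. By the minimality of $n$ and by (A1), there is a real $H\in\B$ with
$\|H\|_X\le\eps$ such that $\theta=H^{(n-1)}$ satisfies $\theta(0)=1$ and
$\|\theta\|_\infty\le2$. By the definition of $n$, $\|\theta'\|_\infty\lesssim\eps$. Put
$U=H^{(n-1-l)}=H*\phi_{1/4}^{(n-1-l)}$. Then $U^{(l)}=\theta$ and
$\|U\|_X\lesssim\eps$.

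Let $\eta'=\eps/(1+\|U\|_{(l)})$. Suppose that $x$ is $(l,\eta')$-good and that
$|\theta(-x)|\le1/4$. Then $1-\theta(x)\theta(-x)\ge1/2$. Given $v\in\C^{2l+2}$, we can
therefore choose $a,b=O(|v|)$, linearly in $v$, so that $G_0=aU+bU(\cdot-x)$ has the
prescribed derivatives of order $l$ at $0$ and $x$. The errors in the lower derivatives
are $O((1+\|U\|_{(l)})|v|)$. Since $x$ is good, they are removed by adding some
$G_1\in\B$ with $\|G_1\|_X+\|G_1^{(l)}\|_\infty\lesssim\eps|v|$. The function
$G=G_0+G_1$ depends linearly on $v$, and its data differ from $v$ by $O(\eps|v|)$. By
Bernstein's inequality, $\|G\|_X+\|G^{(l+1)}\|_\infty\lesssim\eps|v|$. Inverting a
matrix close to the identity, we see that $x$ is $(l+1,C\eps)$-good, with $C$
independent of $\eps$.

As $\theta$ is the derivative of a bounded real function, every sufficiently long
interval contains a point $x$ with $|\theta(-x)|\le1/8$. Since
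$\|\theta'\|_\infty\lesssim\eps$, every sufficiently long interval contains one of
length $\gtrsim1/\eps$ on which $|\theta(-x)|\le1/4$. Apply this to an interval of
$(l,\eta')$-good points. As $\eps$ is arbitrarily small, the claim follows for $l+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inter}(c)]
Here $n\ge2$. Let $S$ be a finite set, $T\subset[0,1]$ a set of $n$ points, and
$\eps>0$. We show that for some arbitrarily large $x$ there is a linear map $A$ from
functions $b$ on $x+T$ to $\B$ with
\begin{equation}\label{cheap}
Ab=b\ \text{ on }x+T,\qquad Ab=0\ \text{ on }S,\qquad\|Ab\|_X\le\eps\max|b|.
\end{equation}
Take a large $(n,\eta)$-good point $x$. Choose $v$ so that the Taylor polynomial of
$G_v$ of degree $n-1$ is zero at $0$, and is the Lagrange polynomial of $b$ at $x$. By
Taylor's formula, $G_v$ has the required values up to errors $O(\eta\max|b|)$, with
constants depending only on $S$ and $T$. To remove the errors, fix Lagrange bases for
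$S$ and for $T$ consisting of Schwartz functions in $\B$, and translate the second one
by $x$. The matrix of their values on $S\cup(x+T)$ tends to the identity as
$x\to\infty$. So the correction has seminorm $O(\eta\max|b|)$, and \eqref{cheap} holds
for small $\eta$.

We now construct disjoint blocks $T_j=x_j+(nj)^{-1}\{0,1,\dots,n-1\}$ by induction,
together with maps $A_j$ and numbers $R_j$. Start with $R_0=0$. Choose $x_j$ and $A_j$
by \eqref{cheap}, with $S=\bigcup_{i<j}T_i$ and $\eps=2^{-j}/(1+R_{j-1})$. Put
$R_j=R_{j-1}+(1+R_{j-1})\|A_j\|$, where the operator norm refers to the supremum norms.
The set $\La=\bigcup T_j$ is not a union of $n-1$ separated sequences.

Given $b$ on $\La$ with $|b|\le1$, put $F_0=0$ and
$F_j=F_{j-1}+A_j((b-F_{j-1})|_{T_j})$. Then $\|F_j\|_\infty\le R_j$,
$\|F_j-F_{j-1}\|_X\le2^{-j}$, and $F_j=b$ on the first $j$ blocks. For large $j$ the
differences $F_j-F_{j-1}$ vanish at $k$ fixed points, so Claim~\ref{cl:whitney} gives
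$\|F_j-F_{j-1}\|_*\lesssim2^{-j}$. The limit of $F_j$ lies in $\BX$ and interpolates
$b$. Since $g-g*\phi$ is bounded for each $g\in X$, the set $\La$ is interpolating.
\end{proof}

\section{Traces and moduli of smoothness}\label{sect:traces}

In this section $X=H_k^\omega$. Its traces are described by the following result
\cite[Chapter 4, Theorems 3.2 and 4.3]{DS08}. Formula \eqref{M} and the history,
including Jonsson's earlier treatment of $\omega(t)=t^{k-1}$, can also be found in
\cite{KLS19}.

\begin{thmS}
Let $\omega$ be a $k$-majorant and $\La\subset\R$. A function $a$ on $\La$ belongs to
$X(\La)$ if and only if the supremum below is finite, and
\[
\|a\|_{X(\La)}\simeq\sup_{T\subset\La,\ \#T=k+1}\frac{|a[T]|}{M_\omega(T)},
\]
with constants depending only on $k$.
\end{thmS}

Taking $\La=T$, we get
\begin{equation}\label{extremal}
M_\omega(T)\simeq\sup\{|g[T]|:\|g\|_X\le1\}.
\end{equation}

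\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
Condition (A1) is clear. So is (A2), with $N=k$, because
$\omega(t)\ge\omega(1)\min(1,t^k)$. Let $g\in X$ and $1\le j<k$. Marchaud's inequality
\cite{DL93} gives, locally uniformly in $x$,
\begin{equation}\label{marchaud}
|\Delta_t^jg(x)|\lesssim t^j\Bigl(1+\int_t^1\omega(s)s^{-j-1}ds\Bigr),\qquad0<t\le1.
\end{equation}
Since $\omega(s)\le\omega(t)(s/t)^k$ for $s\ge t$, it follows that
$t^{k-j}|\Delta_t^jg(x)|\lesssim\omega(t)$. This also holds for $j=0$ and $j=k$. The
Leibniz rule for differences now gives (A3).

(a) If $\omega(t)=O(t^k)$, then $g^{(k)}$ is bounded for all $g\in X$. As $m\le N+1$, we
get $m=k+1$. Otherwise let $j$ be the integer in the statement, and note that $j\le k$.
By \eqref{marchaud}, $m\ge j$. For small $\delta>0$ consider
\[
T_\delta=\{0,\delta,\dots,j\delta\}\cup\{1,\dots,k-j\}.
\]
The recursion for divided differences expresses $g[T_\delta]$ through divided
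differences of order $j$, with bounded coefficients. If $m>j$, then \eqref{graph},
applied to $g-P_0$, gives $|g[T_\delta]|\lesssim\|g\|_X$. So $M_\omega(T_\delta)$ is
bounded, by \eqref{extremal}. But the term $(p,q)=(0,j)$ in \eqref{M} is
$\gtrsim\int_{j\delta}^1\omega(t)t^{-j-1}dt$ if $j<k$, and
$\gtrsim\omega(\delta)/\delta^k$ if $j=k$. In both cases it is unbounded. Hence $m=j$.

(b) The function $\tilde\omega$ is a $k$-majorant, and
$\tilde X=H_k^{\tilde\omega}\subset X$ has $m(\tilde X)=k+1$. Since
$\|\Delta_t^kF\|_\infty\le t^k\|F^{(k)}\|_\infty$, Lemma~\ref{lem:split} shows that
$\|F\|_{\tilde X}\simeq\|F\|_X$ on $\BX$. Thus $\BX=B_\pi^{\tilde X}$.

Suppose that the three conditions hold. Then $X(\La)=\tilde X(\La)$, by \eqref{balance}
and Shevchuk's theorem. Theorem~\ref{thm:inter}(a), applied to $\tilde X$, shows that
$\La$ is interpolating.

Conversely, let $\La$ be interpolating. The first two conditions follow from
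Theorem~\ref{thm:inter}(b), since $\max(m,n)\le k+1$. Given $T\subset\La$, choose $g$
with $\|g\|_X\le1$ and $|g[T]|\gtrsim M_\omega(T)$, and take $F$ as in \eqref{control}.
Then $\|F\|_{\tilde X}\lesssim1$, and \eqref{extremal} for $\tilde X$ gives
$M_\omega(T)\lesssim|F[T]|\lesssim M_{\tilde\omega}(T)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zyg}]
Here $\tilde\omega(t)=\min(t^{k-1},t^k)$. Put $L=x_k-x_0$ and
$\delta=\min(x_{k-1}-x_0,\,x_k-x_1)$. In a term of \eqref{M} with $q-p=j<k$, the
denominator has $k-j$ factors. Each is at least $d_{pq}$, and one is at least $L/2$. So
for $\omega$, and hence for $\tilde\omega$, the terms with $j\le k-2$ are at most $2/L$.
The larger of the two terms with $j=k-1$ is $L^{-1}\int_\delta^L\omega(t)t^{-k}dt$, and
the term with $j=k$ is $\int_L^{2L}\omega(t)t^{-k-1}dt$. Also, all terms for
$\tilde\omega$ are bounded, because $\tilde\omega(t)\le t^k$. Consequently
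\[
M_\omega(T)\simeq\frac1L\Bigl(1+\log\frac L\delta\Bigr),\qquad
M_{\tilde\omega}(T)\simeq
\begin{cases}
\dfrac1L\Bigl(1+\log\dfrac L{\max(1,\delta)}\Bigr),&L\ge1,\\[2mm]
1,&L\le1.
\end{cases}
\]
Thus \eqref{balance} holds if and only if $\delta\ge(2+L)^{-A}$ for some $A>0$ and all
$T\subset\La$. This inequality bounds $L$ from below, so it also makes $\La$ a union of
$k$ separated sequences.

It is enough to check the inequality for consecutive points. Indeed, if
$\delta=x_{k-1}-x_0$, replace $T$ by the $k+1$ consecutive points of $\La$ starting at
$x_0$. This increases neither $\delta$ nor $L$. The case $\delta=x_k-x_1$ is symmetric.
\end{proof}

\end{document}
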